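\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{problem}{Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The Dual Transversal Property and a Zero--One Law for Regular Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a permutation group of degree $n$ and $t$ a transformation of rank $k$. We ask when the semigroup $\langle G,t\rangle$ is regular. Earlier classifications treat all $t$ of a given rank, or all $t$ with a given image, and for $8\le k\le n/2$ they leave no transitive groups other than $A_n$ and $S_n$.

We answer the question for almost all $t$, for every primitive group and all but the highest ranks. \emph{Let $G$ be primitive and different from $A_n$ and $S_n$, and let $t$ be a random map of rank $k\le n-5\ln|G|/\ln n$. As $n\to\infty$, the probability that $\langle G,t\rangle$ is regular tends to $1$ if $|G|\,k!/k^k\to\infty$, and to $0$ if $|G|\,k!/k^k\to0$.} So regularity is lost within a bounded number of ranks of $\ln|G|+\frac12\ln\ln|G|$.

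We also treat all $t$ with a given kernel. This leads to the dual existential transversal property of Ara\'ujo, Bentz and Cameron, which we show is governed by the indices of pointwise stabilisers. Every transitive group has it for $k\le(1-o(1))\ln n$. For $C\ln^2n\le k\le n/2$, the only primitive groups having it are $A_n$ and $S_n$.
\end{abstract}

\section{Introduction}

A semigroup is \emph{regular} if each of its elements $s$ is regular, meaning that $ss's=s$ for some $s'$ in the semigroup. Let $G$ be a permutation group on a set $\Omega$ of size $n$, and $t$ a transformation of $\Omega$. Levi, McAlister and McFadden \cite{lmm} showed that $t$ is regular in $\langle G,t\rangle$ exactly when some element of $G$ carries the image of $t$ to a \emph{section} of the kernel of $t$, that is, to a set meeting each kernel class once. Regularity of the whole semigroup is harder to detect, since it involves the elements of every lower rank.

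The problem has been studied by letting $t$ run through smaller and smaller classes of maps. Ara\'ujo, Mitchell and Schneider \cite{ams} took all maps, Ara\'ujo and Cameron \cite{ac} all maps of rank $k$, and Ara\'ujo, Bentz and Cameron \cite{abc} all maps with a given image of size $k$. Related properties are studied in \cite{aabcs,abc2}. In \cite{ac} and \cite{abc}, for $k\le n/2$, transitive groups other than $A_n$ and $S_n$ survive only up to $k=5$ and $k=7$ respectively. The authors of \cite{abc} name the description of the individual pairs $(G,t)$ as the final goal of this work, and consider it out of reach.

This paper has two aims. The main one is to settle the problem of pairs for almost all $t$, when $G$ is primitive. The other is to treat all maps with a given kernel. Following \cite[Problem 2]{abc}, we say that $G$ has the \emph{dual $k$-existential transversal property} (dual $k$-et) if there is a partition $\cP$ of $\Omega$ into $k$ parts, a \emph{witness}, such that every $k$-set has an image under $G$ which is a section of $\cP$. That problem asks which groups have this property.

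The answer depends on the function
\[\lambda(j)=\min\{\ln|G:G_{(D)}| \;:\; D\subseteq\Omega,\ |D|=j\},\]
where $G_{(D)}$ is the pointwise stabiliser of $D$. Section~\ref{s:dual} shows that the property changes roughly where $\lambda(k)=k$.

\begin{theorem}\label{t:dual}
Fix $\delta>0$. Let $G$ be transitive of sufficiently large degree $n$, and let $k\ge2$.
\begin{enumerate}\itemsep0pt
\item If $k\le n^{1/20}$ and $\lambda(\lceil k/\ln^2k\rceil)\ge(1+\delta)k$, then $G$ has dual $k$-et, and all but a proportion $1/n$ of the $k$-partitions are witnesses.
\item If $k\ln k\le n$ and $\lambda(\lceil k\ln k\rceil)\le(1-\delta)k$, then $G$ does not have dual $k$-et.
\end{enumerate}
\end{theorem}

Since $\lambda(j)\ge\ln n$, part (a) applies to every transitive group when $k\le(1-\delta)\ln n$. Section~\ref{s:ex} works out some examples. In Section~\ref{s:prim} we prove the counterpart of the bound $k\le7$ of \cite{abc}.

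\begin{theorem}\label{t:prim}
There is a constant $C$ such that, for $C\ln^2n\le k\le n/2$, a primitive group of degree $n$ with dual $k$-et is $A_n$ or $S_n$.
\end{theorem}

This bound cannot be improved by more than a factor of order $(\ln\ln n)^2$.

In Section~\ref{s:random} we take both the set and the partition at random, and in Section~\ref{s:semi} we pass to semigroups. Asymptotic statements refer to sequences of groups with $n\to\infty$, and \emph{with high probability} means with probability tending to $1$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $G$ be a primitive group of degree $n$ other than $A_n$ and $S_n$, and let $1\le k\le n-5\ln|G|/\ln n$. Choose $t$ uniformly from the maps of rank $k$, and put $\mu=|G|\,k!/k^k$.
\begin{enumerate}\itemsep0pt
\item If $\mu\to\infty$, then with high probability $\langle G,t\rangle$ is regular.
\item If $\mu\to0$, then with high probability $\langle G,t\rangle$ is not regular; indeed $t$ is not a regular element of it.
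\end{enumerate}
\end{theorem}

By Stirling's formula, the two cases occur when
\[k-\ln|G|-\tfrac12\ln\ln|G|\]
tends to $-\infty$ and $+\infty$ respectively. Thus the typical behaviour depends on nothing about $G$ except its order. The groups $A_n$ and $S_n$ always give regular semigroups. Only $O(\sqrt n)$ ranks are excluded in the theorem, and some exclusion is necessary, because a map of rank $n-1$ is regular in $\langle G,t\rangle$ whenever $G$ is transitive.

For a fixed kernel we obtain the next result.

\begin{theorem}\label{t:kernel}
Call a $k$-partition \emph{regular for $G$} if $\langle G,t\rangle$ is regular for every $t$ having that partition as its kernel.
\begin{enumerate}\itemsep0pt
\item Under the hypotheses of Theorem~\ref{t:dual}(a), all but a proportion $1/n$ of the $k$-partitions are regular for $G$. Under those of Theorem~\ref{t:dual}(b), none is.
\item If $G$ is primitive and $C\ln^2n\le k\le n/2$, then some $k$-partition is regular for $G$ if and only if $G$ is $A_n$ or $S_n$.
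\end{enumerate}
\end{theorem}

We stress that Theorem~\ref{t:main} does not classify every pair, and that Theorem~\ref{t:dual} leaves a gap between its two hypotheses.

The study of random transformations in this setting follows Cameron's work on random synchronization \cite{cam}. Colouring a set so that all translates of a configuration see many colours goes back to Erd\H{o}s and Lov\'asz \cite{el}. The counting in Proposition~\ref{p:volume} is the usual volume bound for perfect hash families \cite{fk}, and the use of disjoint copies in Theorem~\ref{t:all} is a standard device \cite{as}. The main additional ingredients are an entropy bound for the number of elements with many fixed points (Lemma~\ref{l:tail}), and a criterion which deduces regularity at all ranks from one group at the top rank (Proposition~\ref{p:crit}). Theorem~\ref{t:dual} does not use the classification of finite simple groups. The results on primitive groups use it through the theorems quoted in Section~\ref{s:prim}.

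\section{The dual $k$-et property}\label{s:dual}

Maps act on the right. We write $H(u)=-u\ln u-(1-u)\ln(1-u)$ and $[k]=\{1,\ldots,k\}$. We begin with a necessary condition.

\begin{prop}\label{p:volume}
Let $\cP$ be a $k$-partition of $\Omega$ and $D$ a set of size $s\ge k$. The proportion of $k$-subsets of $D$ which are sections of $\cP$ is at most $(s+1)e^{-k(1-k/s)}$. Consequently, if $G$ has dual $k$-et, then
\begin{equation}\label{e:obs}
\lambda(s)\ge k(1-k/s)-\ln(s+1)\qquad(k\le s\le n).
\end{equation}
\end{prop}

\begin{proof}
By the inequality of the means, $D$ contains at most $(s/k)^k$ sections. Also $\binom sk\ge e^{sH(k/s)}/(s+1)$. So the proportion is at most $(s+1)(1-k/s)^{s-k}$, which gives the first claim.

Now let $\cP$ be a witness. Elements of one coset $G_{(D)}g$ agree on $D$, so together they carry at most this proportion of the $k$-subsets of $D$ to sections. Every $k$-subset is accounted for by some coset, and \eqref{e:obs} follows.
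\end{proof}

This proves Theorem~\ref{t:dual}(b). Indeed, its hypothesis forces $k\ge\ln n$, and for $s=\lceil k\ln k\rceil$ the right side of \eqref{e:obs} is $(1-o(1))k$.

For the converse we describe partitions by colourings $c:\Omega\to[k]$, and $k$-sets by tuples $x=(x_1,\ldots,x_k)$ of distinct points. We always write $B=\{x_1,\ldots,x_k\}$. For $g\in G$ define
\[\pi_g:[k]\to[k],\qquad i\mapsto c(x_ig).\]
We call $g$ a \emph{fit} if $\pi_g$ is a permutation, that is, if $Bg$ is a section of the partition defined by $c$. Let $\Gamma(c,x)\le S_k$ be the group generated by the $\pi_g$ for all fits $g$.

A \emph{random colouring} gives the points independent uniform colours. Conditioned on being surjective, it defines a uniformly random $k$-partition. A given $g$ is a fit with probability
\[p=k!/k^k\ge e^{-k}.\]
If $|Bg\cap Bg'|=j$, then $g$ and $g'$ are both fits with probability $p^2\psi(j)$, where $\psi(j)=k^j(k-j)!/k!$. We have
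\begin{equation}\label{e:psi}
1\le\psi(j)\le e^{j^2/k}\le e^j,
\end{equation}
since
\[\ln\psi(j)\le -k\int_0^{j/k}\ln(1-u)\,du=k\sum_{a\ge2}\frac{(j/k)^a}{a(a-1)}\le\frac{j^2}k.\]

We prove Theorem~\ref{t:dual}(a) in a stronger form, needed for semigroups.

\begin{theorem}\label{t:all}
Under the hypotheses of Theorem~\ref{t:dual}(a), a random colouring $c$ has the following property with probability at least $1-1/n$: for every tuple $x$ there is a fit, and $\Gamma(c,x)=S_k$.
\end{theorem}

\begin{proof}
Put $N=\lceil4k(k^4+(k+2)\ln n)\rceil$. Fix $x$, and for uniform $g\in G$ let
\[\theta=\Ex\bigl[\psi(|B\cap Bg|)\,\mathbf 1_{B\cap Bg\ne\emptyset}\bigr].\]

\paragraph{Step 1: $N\theta\to0$, uniformly in $x$.}
By transitivity, $\Prb(B\cap Bg\neq\emptyset)\le k^2/n$. If $k\le\frac14\ln n$, this gives $\theta\le n^{-1/2}$, which suffices.

So let $k>\frac14\ln n$; then $N=O(k^5)$. Put $m=\lceil k/\ln^2k\rceil$. Choosing $j$ points of $B$ and their images in $B$, we find
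\[\Prb(|B\cap Bg|\ge j)\le k^{2j}e^{-\lambda(j)}.\]
Hence overlaps of size at least $m$ contribute at most $e^kk^{2m}e^{-(1+\delta)k}\le e^{-\delta k/2}$ to $\theta$.

Now let $1\le j<m$ and $a=\lceil m/j\rceil$. Any $j$-set has $a$ pairwise disjoint images, because a random image meets a given set of at most $aj$ points with probability at most $aj^2/n<1$. The function $\lambda$ is non-decreasing, so $\lambda(m)\le\lambda(aj)\le a\lambda(j)$. This gives $\lambda(j)\ge kj/(2m)\ge\frac14j\ln^2k$. Overlaps of size $j$ therefore contribute at most
\[e^jk^{2j}e^{-\lambda(j)}\le e^{-\lambda(j)/2}\le n^{-1/2}.\]
Thus $\theta\le kn^{-1/2}+e^{-\delta k/2}$, and $N\theta\to0$ since $k\le n^{1/20}$.

\paragraph{Step 2: many disjoint fits.}
Fix a proper subgroup $K$ of $S_k$. Call $g$ \emph{successful} if $\pi_g\in S_k\setminus K$; this has probability $q\ge p/2$. Let $Y=Y(c)$ be the largest number of successful elements $g$ for which the sets $Bg$ are pairwise disjoint.

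Take $R=\lceil4N/q\rceil$ independent uniform elements of $G$, and let $X$ count the successful ones. Then $4N\le\Ex X\le5N$. The expected number of ordered pairs of them which are both successful and give intersecting images of $B$ is at most
\[R^2p^2\theta\le100N^2\theta=o(N).\]
Disjoint images give independent events, so the variance of $X$ is $O(N)$. Hence with high probability $X\ge3N$ and there are at most $N$ such pairs. Deleting one member of each pair shows that $\Prb(Y\ge N)\ge1/2$.

\paragraph{Step 3: the union bound.}
Changing one colour changes $Y$ by at most $1$, and the inequality $Y\ge s$ is certified by the colours of $ks$ points. For such a variable, Talagrand's inequality \cite[Theorem 7.7.1]{as} states that
\[\Prb(Y\le N-u\sqrt{kN})\,\Prb(Y\ge N)\le e^{-u^2/4}\qquad(u\ge0).\]
Taking $u=\sqrt{N/k}$, we get $\Prb(Y=0)\le2e^{-k^4}n^{-k-2}$.

There are at most $n^k$ tuples $x$. Each subgroup of $S_k$ is generated by at most $\log_2k!\le k^2$ elements, so there are at most $e^{k^4}$ subgroups. With probability at least $1-2/n^2$, then, every pair $(x,K)$ has a successful element.
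\end{proof}

A colouring with this property is surjective, so Theorem~\ref{t:dual}(a) follows.

\section{Some examples}\label{s:ex}

We say that a family of groups has \emph{dual threshold} $\kappa$ if, for each $\delta>0$ and all large $n$, dual $k$-et holds for $k\le(1-\delta)\kappa$ and fails for $(1+\delta)\kappa\le k\le n/2$. The groups below are primitive, so Theorem~\ref{t:prim} (proved in the next section) deals with $k\ge C\ln^2n$. For smaller $k$ we use Theorem~\ref{t:dual}.

\begin{example}
A cyclic group of prime degree has $\lambda(j)=\ln n$, so its dual threshold is $\ln n$. Hence the range $k\le(1-\delta)\ln n$ for general transitive groups is best possible. For $\mathrm{PGL}(2,q)$ on the projective line, $\lambda(j)=\ln|G|$ when $j\ge3$, and the dual threshold is $3\ln n$.
\end{example}

\begin{example}
Let $G=\mathrm{AGL}(d,2)$, with $n=2^d$. The least dimension of the affine span of $j$ points is $a=\lceil\log_2j\rceil$, so
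\[\lambda(j)=\ln\Bigl(n\prod_{i<a}(n-2^i)\Bigr).\]
The dual threshold is therefore $\ln n\cdot\log_2\ln n$. The threshold in Theorem~\ref{t:main} is much larger, being asymptotic to $\ln n\cdot\log_2n$. Between the two, almost every map generates a regular semigroup with $G$, yet every partition is the kernel of a map which does not.
\end{example}

\begin{example}
Let $G$ be $S_m$ acting on $2$-sets. A set of $j\le m/4$ edges covers $v$ vertices, where $\sqrt{2j}\le v\le m/2$. The images of these edges determine the images of the vertices, up to interchanging the ends of isolated edges. So the pointwise stabiliser has index at least $(m/2)^v2^{-v/2}$, and $\lambda(j)\ge\sqrt{2j}\,\ln(m/4)$. By Theorem~\ref{t:dual}(a), $G$ has dual $k$-et for $k\le c_0(\ln n/\ln\ln n)^2$, where $c_0>0$ is a constant. This shows that Theorem~\ref{t:prim} is nearly best possible.
\end{example}

\section{The dual $k$-et property for large $k$}\label{s:prim}

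A \emph{Cameron group} is a primitive group $G$ with $A_m^r\le G\le S_m\wr S_r$, acting on the $r$-tuples of $\ell$-subsets of $[m]$, where $m\ge5$ and $1\le\ell\le m/2$. Its degree is $n=\binom m\ell^r$, and it is $A_n$ or $S_n$ when $\ell r=1$. A \emph{base} is a set of points with trivial pointwise stabiliser. We use the following facts about a primitive group $G$ of degree $n$.

\begin{itemize}\itemsep0pt
\item[(F1)] If $G$ is not a Cameron group then $\ln|G|=O(\ln^2n)$. If $G$ is not $A_n$ or $S_n$ then $|G|<50n^{\sqrt n}$ (Mar\'oti \cite{mar}).
\item[(F2)] If $G$ is not a Cameron group, then each non-identity element moves at least $n/3$ points (Liebeck and Saxl \cite{ls}).
\item[(F3)] $G$ has a base of size at most $2\ln|G|/\ln n+26$ (Halasi, Liebeck and Mar\'oti \cite{hlm}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:prim}]
Suppose that $G$ has dual $k$-et, with $k\le n/2$, and is not $A_n$ or $S_n$. By \eqref{e:obs}, $\lambda(2k)\ge k/2-\ln(2k+1)$. So it is enough to prove that
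\[\lambda(2k)=O(\sqrt k\,\ln n+\ln^2n).\]
By (F1), we may assume that $G$ is a Cameron group with $\ell r\ge2$. Put $v=\lceil2\sqrt k\rceil+1$, so that $\binom v2\ge2k$.

\paragraph{Case 1: $v>m-\ell$.} Here $m<2v$. Since $r\ln m\le\ln n$, we have
\[\ln|G|\le rm\ln m+r\ln r\le2v\ln n+\ln^2n.\]

\paragraph{Case 2: $v\le m-\ell$ and $\ell\ge2$.} Take disjoint sets $A,V\subseteq[m]$ of sizes $\ell-2$ and $v$. Let $D$ consist of the $\binom v2$ tuples whose first entry is $A$ together with two points of $V$, the other entries being constant. The restriction of $g\in G$ to $D$ is determined by the image of one point of $D$, the position to which the first entry is sent, and the images of the points of $V$. Hence $|G:G_{(D)}|\le nrm^v$.

\paragraph{Case 3: $v\le m-\ell$, $\ell=1$ and $r\ge2$.} Let $D$ consist of the $v^2$ tuples whose first two entries lie in a given $v$-set, the others being constant. In the same way, $|G:G_{(D)}|\le nr^2m^{2v}$.

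\medskip
In each case the required bound holds.
\end{proof}

\section{Random sets and random partitions}\label{s:random}

Throughout this section $G$ is primitive and is not $A_n$ or $S_n$. We put
\[L=\ln|G|,\qquad \mu=|G|p.\]
By transitivity and (F1), $\ln n\le L=O(\sqrt n\ln n)$.

\begin{theorem}\label{t:random}
Let $k\le n-5L/\ln n$. Choose a surjection $c:\Omega\to[k]$ and a $k$-tuple $x$ of distinct points, uniformly and independently.
\begin{enumerate}\itemsep0pt
\item If $\mu\to\infty$, then with high probability there is a fit and $\Gamma(c,x)$ is transitive on the $j$-subsets of $[k]$ for every $j$.
\item If $\mu\to0$, then with high probability there is no fit.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (b)]
Let $\rho$ be the probability that a given $g$ is a fit. We show that $|G|\rho\to0$.

If $k\le n/(2\ln n)$, a random colouring is surjective with probability at least $1-ke^{-n/k}\ge1/2$. So $\rho\le2p$.

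If $n/(2\ln n)<k\le n-n^{2/3}$, Proposition~\ref{p:volume} with $D=\Omega$ gives $\rho\le(n+1)\exp(-n^{2/3}/2)$, and (F1) applies.

Finally, let $r=n-k<n^{2/3}$. A $k$-partition has at most $2^r$ sections, so $\rho\le2^r/\binom nr\le n^{-r/4}\le|G|^{-5/4}$.
\end{proof}

Part (a) is proved by computing a second moment. Two elements $g,g'$ give correlated events mainly when $g'g^{-1}$ has many fixed points, so we first bound the number of such elements. For $h\in G$, let $f(h)$ be the proportion of points fixed by $h$.

\begin{lemma}\label{l:tail}
If $G$ has a base of size $b$, then the proportion of $h\in G$ with $f(h)\ge\phi$ is at most $\exp(-\phi L+bH(\phi))$. In particular, for large $n$, this proportion is
\begin{enumerate}\itemsep0pt
\item at most $e^{-\phi L+o(L)}$, uniformly in $\phi$;
\item at most $e^{-\phi L/3}$, if $\phi\ge L^{-3/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
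Let $S=\{h:f(h)\ge\phi\}$, and choose $h$ uniformly from $S$. As $S$ is closed under conjugation and $G$ is transitive, all points are fixed by $h$ with the same probability $\phi'\ge\phi$.

Let $\omega_1,\ldots,\omega_b$ be a base, and let $n_i$ be the length of the orbit of $\omega_i$ under the stabiliser of $\omega_1,\ldots,\omega_{i-1}$. Then $\prod n_i=|G|$. Reveal $\omega_1h,\ldots,\omega_bh$ in turn. At step $i$, first reveal whether $\omega_i$ is fixed; if it is not, there are at most $n_i$ possibilities for its image. So this step has conditional entropy at most $H(\phi')+(1-\phi')\ln n_i$. Summing,
\[\ln|S|\le bH(\phi')+(1-\phi')L.\]
The function $u\mapsto uL-bH(u)$ is convex and vanishes at $0$. If it is positive at $\phi$, it is therefore at least as large at $\phi'$; if not, the asserted bound is trivial.

By (F3) we may take $b\le2L/\ln n+26=o(L)$, which gives (a). For (b), use $H(\phi)\le\phi\ln(e/\phi)$ and $\ln L\le(\frac12+o(1))\ln n$ to obtain
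\[bH(\phi)\le\phi\,b\,(1+\tfrac35\ln L)\le(\tfrac35+o(1))\phi L.\qedhere\]
\end{proof}

Next we estimate the correlation caused by one element. For a uniformly random $k$-set $B$, put
\[\Psi(h)=\Ex\,\psi(|B\cap Bh|).\]

\begin{lemma}\label{l:overlap}
Suppose that $k\to\infty$ and $k=O(\sqrt n\ln n)$. Write $f=f(h)$ and $y=1-f$. The following hold for large $n$, uniformly in $h$.
\begin{enumerate}\itemsep0pt
\item $\Psi(h)\le(1+o(1))\exp(C_1kf^2)$, where $C_1=4e^{10}$.
\item For each $\eta>0$ there is $\eta'>0$ such that $\Psi(h)\le e^{(f-\eta')k}$ whenever $\eta\le f\le1-\eta$.
\item If $y\le1/100$, then $\Psi(h)\le2p^{-1}e^{-0.9yk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the number of points of $B$ fixed by $h$, and $M=k-F$. Let $J$ be the number of $\omega\in B$ with $\omega\ne\omega h\in B$. Then $|B\cap Bh|=F+J$.

The mean of a convex function of a sample sum is no larger for sampling without replacement than with replacement \cite[Theorem 4]{hoe}. Hence
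\begin{equation}\label{e:F}
\Ex z^M\le(f+yz)^k,\qquad \Ex z^F\le(y+fz)^k\le e^{kfz}\qquad(z>0).
\end{equation}

The pairs $\{\omega,\omega h\}$, indexed by the $yn$ moved points, can be split into three classes, each consisting of disjoint pairs. Let $J_1,J_2,J_3$ count the pairs of each class lying in $B$, so that $J=J_1+J_2+J_3$. Any $s$ pairs from one class all lie in $B$ with probability at most $(k/n)^{2s}$. Expanding the product over the pairs gives $\Ex e^{3aJ_i}\le(1+e^{3a}k^2/n^2)^{yn}$ for $a\ge0$. By H\"older's inequality,
\begin{equation}\label{e:J}
\Ex e^{aJ}\le\exp(e^{3a}yk^2/n)\qquad(a\ge0).
\end{equation}

(a) By \eqref{e:psi} and the Cauchy--Schwarz inequality,
\[\Psi(h)^2\le\Ex e^{4F^2/k}\cdot\Ex e^{4J^2/k}.\]
If $0\le Z\le k$ and $a\ge0$, then $e^{4Z^2/k}\le e^{4a^2/k}+e^{5Z-a}$. Taking $Z=F$ and $a=e^5kf+k^{1/3}$, and using \eqref{e:F}, we see that the first factor is at most $(1+o(1))\exp(8e^{10}kf^2)$. Taking $Z=J$ and $a=k^{1/3}$, and using \eqref{e:J} with $k^2/n=o(k^{1/3})$, we see that the second is $1+o(1)$.

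\smallskip
For the other two parts, put $i=k-|B\cap Bh|=M-J\ge0$. Then
\[\psi(k-i)=p^{-1}\,\frac{i!}{k^i}=p^{-1}\int_0^\infty z^i\,ke^{-kz}\,dz.\]
Fix $0<\varepsilon<1/2$. We claim that, for large $n$ and $f>0$,
\[\Ex z^i\le e^{3\varepsilon yk/f}(f+yz)^k\qquad(z>0).\]
For $z\ge1$ this follows from \eqref{e:F}. For $z<1$, let $w=\max(z,\varepsilon)$. By H\"older's inequality, \eqref{e:F} and \eqref{e:J},
\[\Ex z^i\le\Ex w^{M-J}\le(\Ex w^M)^{1-\varepsilon}(\Ex w^{-J/\varepsilon})^\varepsilon
\le(f+yw)^{(1-\varepsilon)k}e^{\varepsilon yk}.\]
Now $(f+yw)^{-\varepsilon k}\le f^{-\varepsilon k}\le e^{\varepsilon yk/f}$ and $f+yw\le(f+yz)(1+\varepsilon y/f)$, and the claim follows. Therefore
\begin{equation}\label{e:int}
\Psi(h)\le p^{-1}e^{3\varepsilon yk/f}\int_0^\infty(f+yz)^k\,ke^{-kz}\,dz.
\end{equation}

(b) Let $\gamma(f)$ be the maximum of $\ln(f+yz)+1-z$ over $z\ge0$. It is attained in $[0,1]$, so $\gamma$ is continuous on $(0,1)$; also $\gamma\ge0$. The inequality $\ln u\le u-1$ gives $\ln(f+yz)+1-z\le f-fz$, with strict inequality at $z=0$. So $\gamma(f)<f$, and $\gamma(f)\le f-2\eta'$ on $[\eta,1-\eta]$ for some $\eta'>0$. Since $p^{-1}\le e^k$ and $\int_0^\infty(f+yz)e^{1-z}\,dz=e$, inequality \eqref{e:int} gives
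\[\Psi(h)\le ek\,e^{3\varepsilon k/\eta}\,e^{(k-1)\gamma(f)}.\]
Take $\varepsilon$ small in terms of $\eta$ and $\eta'$.

(c) Since $f+yz\le e^{y(z-1)}$, the integral in \eqref{e:int} is at most $e^{-yk}/f$. Take $\varepsilon=1/40$.
\end{proof}

Elements moving very few points need a separate count.

\begin{lemma}\label{l:small}
If $\eta>0$ is a sufficiently small absolute constant and $k\ge(1-2\eta)L$, then
\[\sum_{h\in G,\ f(h)>1-\eta}e^{-0.9(1-f(h))k}\le2.\]
\end{lemma}

\begin{proof}
The identity contributes $1$. By (F2), we may assume that $G$ is a Cameron group, with $\ell r\ge2$. Let $h\ne1$ move a proportion $y<\eta$ of the points. An element which permutes the $r$ positions non-trivially fixes at most a proportion $\binom m\ell^{-1}\le1/5$. So $h=(h_1,\ldots,h_r)\in S_m^r$. Suppose that $h_i$ moves $s_i$ points of $[m]$ and a proportion $y_i\le y$ of the $\ell$-sets, and put $s=\sum s_i$.

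An $\ell$-set is moved by $h_i$ if it contains some point but not its image. If $s_i>0$, one moved point gives $y_i\ge(\ell/m)(1-\ell/m)\ge\ell/(2m)$. Hence $\ell/m<2\eta$, and in particular $m$ is as large as we wish. Using $s'\le s_i$ moved points, with $u=s'\ell/m$, the Bonferroni inequality gives
\[y_i\ge u(1-\ell/m)-u^2/2.\]
If $s_i\ell/m\ge2\eta$, we could choose $s'$ with $2\eta\le u<4\eta$ and obtain $y_i>\eta$, which is false. So $s_i\ell/m<2\eta$, and $y_i\ge(1-3\eta)s_i\ell/m$. Since $\sum y_i\le-\ln(1-y)\le y/(1-y)$, we conclude that $y\ge(1-4\eta)s\ell/m$.

For large $m$ we have $L\ge r\ln(m!/2)\ge0.9\,rm\ln m$. Thus $0.9yk\ge\frac34s\ell r\ln m$. At most $(rm)^s$ elements have a given value of $s$. Together they contribute at most
\[(rm^{1-3\ell r/4})^s\le(rm^{-r/4})^s\le4^{-s},\]
where we used $\ell r\ge2$ and $m\ge256$. Summing over $s\ge1$ completes the proof.
\end{proof}

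\begin{prop}\label{p:second}
If $k\to\infty$ and $\mu\to\infty$, then $|G|^{-1}\sum_{h\in G}\Psi(h)=1+o(1)$.
\end{prop}

\begin{proof}
As $\Psi\ge1$, only the upper bound is needed. By Stirling's formula, $\mu\to\infty$ implies $k\le(1+o(1))L$, so Lemma~\ref{l:overlap} applies. Fix $\eta\le1/(48C_1)$, small enough for Lemma~\ref{l:small}. We divide the average according to the value of $f=f(h)$.

\paragraph{Case 1: $f\le L^{-3/5}$.} Here $kf^2\to0$. By Lemma~\ref{l:overlap}(a), these elements contribute at most $1+o(1)$.

\paragraph{Case 2: $L^{-3/5}<f\le\eta$.} Take the elements with $\phi\le f\le2\phi$, where $\phi=2^aL^{-3/5}\le\eta$. By Lemmas~\ref{l:tail}(b) and~\ref{l:overlap}(a), they contribute at most
\[2\exp(-\phi L/3+8C_1\phi^2L)\le2\exp(-2^aL^{2/5}/6).\]
The sum over $a\ge0$ is $o(1)$.

\paragraph{Case 3: $\eta<f\le1-\eta$.} Take $\eta'\le\eta$ as in Lemma~\ref{l:overlap}(b), and cover the range by finitely many intervals $[\phi,\phi+\eta'/2]$ with $\phi\ge\eta$. By Lemma~\ref{l:tail}(a), each contributes at most
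\[\exp\bigl((\phi-\eta'/2)k-\phi L+o(L)\bigr)\le\exp(-\eta'L/2+o(L))=o(1).\]

\paragraph{Case 4: $f>1-\eta$.} If $k\le(1-2\eta)L$, then $\Psi\le e^k$ and Lemma~\ref{l:tail}(a) bound the contribution by $e^{-\eta L+o(L)}$. Otherwise, Lemmas~\ref{l:overlap}(c) and~\ref{l:small} bound it by $4/(|G|p)=4/\mu$. Both bounds tend to $0$.
\end{proof}

To identify $\Gamma(c,x)$ we use the following extension of Dixon's theorem, due to Babai and Hayes \cite{bh}. \emph{If $K\le S_k$ has $o(k)$ fixed points and $\sigma$ is uniform in $S_k$, then $\langle K,\sigma\rangle$ contains $A_k$ with probability tending to $1$ as $k\to\infty$.}

\begin{proof}[Proof of Theorem~\ref{t:random}(a)]
We have $k=O(\sqrt n\ln n)$, so a random colouring is surjective with high probability. We may therefore take $c$ to be a random colouring. The case $k=1$ is trivial, and Theorem~\ref{t:all} with $\delta=1$ covers $2\le k\le\frac12\ln n$. So we may assume that $k\to\infty$.

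Let $X$ be the number of fits. Then $\Ex X=\mu$, and by Proposition~\ref{p:second},
\[\Ex X^2=\mu^2\,|G|^{-1}\sum_h\Psi(h)=(1+o(1))\mu^2.\]
By Chebyshev's inequality, $X\ge\mu/2$ with high probability.

Call an ordered pair $(g,g')$ of fits \emph{close} if $\pi_g$ and $\pi_{g'}$ agree in more than $k^{3/4}$ places. We claim that the expected number of close pairs is $o(\mu^2)$. Put $j=|Bg\cap Bg'|$.

For uniform $g,g'$, the mean of $j$ is $k^2/n=o(\sqrt k)$, so $\Prb(j\le\sqrt k)\to1$. Since $\psi\ge1$ and $\Ex\psi(j)=1+o(1)$, it follows that $\Ex[\psi(j)\mathbf 1_{j>\sqrt k}]=o(1)$. So the expected number of pairs of fits with $j>\sqrt k$ is $o(\mu^2)$.

Now fix $x,g,g'$ with $j\le\sqrt k$. Condition on both elements being fits, and on the colours in $Bg$. The colours in $Bg'\setminus Bg$ are then a uniformly random arrangement of $k-j$ given colours. So the expected number of agreements is at most $j+1$, and the pair is close with conditional probability $O(k^{-1/4})$. This proves the claim.

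Hence, with high probability, there are fits $g,g'$ such that $\tau=\pi_g\pi_{g'}^{-1}$ has at most $k^{3/4}$ fixed points. Choose them as functions of $(c,x)$, and let $\sigma$ be an independent uniform element of $S_k$. Replacing $c$ by $c\sigma$ preserves the set of fits and replaces each $\pi_g$ by $\pi_g\sigma$. Thus $\Gamma(c\sigma,x)$ contains both $\tau$ and $\pi_g\sigma$, and the latter is uniform given $(c,x)$. By the theorem of Babai and Hayes, $\Gamma(c\sigma,x)\ge A_k$ with high probability. Finally, $(c\sigma,x)$ has the same distribution as $(c,x)$, and $A_k$ is transitive on $j$-sets for every $j$ when $k\ge3$.
\end{proof}

\section{Applications to semigroups}\label{s:semi}

A surjection $c:\Omega\to[k]$ and a tuple $x$ define the map
\[t:\omega\mapsto x_{c(\omega)}.\]
Its image is $B$, and its kernel is the partition defined by $c$. Each map of rank $k$ arises from exactly $k!$ pairs $(c,x)$. If $g$ is a fit, then $gt$ permutes $B$, taking $x_i$ to $x_{i\pi_g}$. Hence every element of $\Gamma(c,x)$ is induced on $B$ by an element of $\langle G,t\rangle$.

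The first part of the next result is from \cite{lmm}; we include its short proof.

\begin{prop}\label{p:crit}
Let $t$ be defined by $(c,x)$.
\begin{enumerate}\itemsep0pt
\item If $t$ is regular in $\langle G,t\rangle$, then there is a fit.
\item If there is a fit, and $\Gamma(c,x)$ is transitive on $j$-sets for every $j$, then $\langle G,t\rangle$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $t=twt$ with $w\in\langle G,t\rangle$, then the word $twt$ begins with $tgt$ for some $g\in G$. So $tgt$ has rank $k$, and $g$ is a fit.

(b) First note that an element $s$ is regular if some $w\in\langle G,t\rangle$ maps the image of $s$ onto a section of its kernel. For then $ws$ permutes the image of $s$, so $s(ws)^a=s$ for some $a\ge1$.

Elements of $G$ are regular. Any other element $s$ is a word containing $t$, so it can be written both as $g_0tw_0$ and as $w_1tg_1$, with $g_0,g_1\in G$ and $w_0,w_1\in\langle G,t\rangle$. The second expression shows that the image of $s$ is $Ag_1$ for some $A\subseteq B$.

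Let $g$ be a fit. Then $Bgg_0^{-1}$ is a section of the kernel of $g_0t$. Each kernel class of $s$ is a union of kernel classes of $g_0t$. So there is $A'\subseteq B$ such that $A'gg_0^{-1}$ is a section of the kernel of $s$.

Both $A$ and $A'$ have size equal to the rank of $s$. By hypothesis, $Au=A'$ for some $u\in\langle G,t\rangle$. Then $g_1^{-1}ugg_0^{-1}$ maps the image of $s$ onto a section of its kernel, and $s$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A uniformly random pair $(c,x)$ defines a uniformly random map of rank $k$. Combine Theorem~\ref{t:random} with Proposition~\ref{p:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kernel}]
Suppose that $c$ has the property in Theorem~\ref{t:all}. Every map whose kernel is the partition defined by $c$ arises from $c$ and some tuple $x$. By Proposition~\ref{p:crit}(b), this partition is regular for $G$.

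On the other hand, a partition which is regular for $G$ is a witness for dual $k$-et, by Proposition~\ref{p:crit}(a). The negative statements therefore follow from Theorems~\ref{t:dual}(b) and~\ref{t:prim}.

Finally, $A_n$ and $S_n$ are transitive on $j$-sets for every $j$ when $n\ge3$. For these groups, the first observation in the proof of Proposition~\ref{p:crit}(b) shows that every element of $\langle G,t\rangle$ is regular.
\end{proof}

\section{Problems}

The results above leave the following questions open.

\begin{problem}
Suppose, in Theorem~\ref{t:main}, that $\mu$ tends to a finite positive limit. Is the probability that $\langle G,t\rangle$ is regular equal to $1-e^{-\mu}+o(1)$?
\end{problem}

\begin{problem}
Treat the ranks $k>n-5\ln|G|/\ln n$. Is it true, for primitive $G$ and every rank, that the probability that $t$ is regular while $\langle G,t\rangle$ is not tends to $0$?
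\end{problem}

\begin{problem}
Can the logarithmic factors in Theorem~\ref{t:dual} be replaced by constants? In particular, does $S_m$ on $2$-sets have dual $k$-et for some $k$ of order $\ln^2m$?
\end{problem}

\begin{problem}
Find a version of Theorem~\ref{t:main} for imprimitive groups, and a version of Theorem~\ref{t:dual} for intransitive groups.
\end{problem}

\end{document}
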